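\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\bT}{\boldsymbol{\Theta}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cont}{\mathfrak{c}}
\DeclareMathOperator{\cov}{cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Randomness on a Prescribed Sample Space]{Individual-Level Randomness\\ on a Prescribed Sample Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper studies when a given family of random vectors can be made to
obey an exact law of large numbers by altering each vector on an event
of probability zero. One extension of Lebesgue measure is shown to serve
for every i.i.d.~family of Borel random vectors indexed by $[0,1]$, on
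every sample space. The law then holds within each coalition, and
Fubini's theorem applies. For dependent families, a weak measurability
condition is necessary and sufficient for the latter conclusion. When the
sample space is compact, as Kolmogorov's is, the pairs of sample space
and population that support the law for all Borel distributions are
characterized. Whether the characterization survives without compactness
is independent of the usual axioms of set theory.
\end{abstract}

\maketitle

\section{Introduction}

An exact law of large numbers says that, when the members of a nonatomic
population draw independently from a distribution $\mu$, their draws are
almost surely spread across the population according to $\mu$. Green
(2019) calls a process with this property a \emph{sample-distribution
limit}. He calls it \emph{homogeneous} if the property also holds within
each coalition of positive measure, as models of risk pooling require.
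His main result (Theorem 3) is that, for every $\mu$, some sample space
and some population carry a homogeneous sample-distribution limit. The
measures on both spaces are manufactured along with the process. The
question studied here is what can be achieved when the spaces, and even
the process, are given in advance.

The natural process to start from is Kolmogorov's family of coordinate
functions on a product space. Judd (1985) obtained a law of large numbers
for it by extending the measure on the sample space. Feldman and Gilles
(1985) showed that homogeneity is unattainable if the population is the
Lebesgue interval. Loeb spaces avoid both difficulties (Keisler (1977)).
Sun (2006) identified the feature of those spaces that matters: the
product measure has an extension, now called a \emph{Fubini extension},
for which the process is measurable and the order of integration is
immaterial. Sun and Zhang (2009) built a Fubini extension whose population
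extends the Lebesgue interval. Qiao, Sun and Zhang (2016) treated
conditionally independent families.

The closest earlier work is Podczeck (2010). He proved that any saturated
probability space can be one factor of a Fubini extension carrying
independent uniform random variables, the other factor being constructed
for the purpose, and that saturation is necessary. For two prescribed
factors he gave a sufficient condition, in which both are increasing
unions of null sets, and he observed that saturation of both cannot be
proved to suffice. In his theorems, as in that of Sun and Zhang,
independence is asserted for almost all pairs of individuals, and the
process is supplied by the construction.

Three results will be proved here. First, there is an extension of
Lebesgue measure on $[0,1]$ that works for all sample spaces and all
processes at once (theorem \ref{thm:universal}). Relative to it, every
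i.i.d.~family of Borel random vectors has a modification that is a
homogeneous sample-distribution limit, measurable in a Fubini extension.
Nothing is added to the sample space, and all joint distributions are
preserved. In particular, Kolmogorov's measure need not be extended after
all. A larger population does the same for an arbitrary $\mu$, so Green's
theorem is a special case. Independence is not essential: a Borel-valued
process has a modification measurable in a Fubini extension if and only
if it satisfies an obviously necessary condition of weak measurability.

Second, the pairs of spaces for which Green's theorem holds are determined
exactly, provided that the sample space is compact (theorem
\ref{thm:char}). This class includes all Radon measures and all products
of Borel measures on Polish spaces. The population is arbitrary. A
homogeneous sample-distribution limit exists for every Borel distribution
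if and only if two inequalities between cardinal invariants hold and the
product of the spaces has a \emph{Sierpi\'nski decomposition}. That is,
the product must contain a set that is null along every line in one
direction and has full measure along every line in the other. Such a set
is the classical counterexample to interchanging the order of integration
(Sierpi\'nski (1920)). Thus an exact law of large numbers on a compact
sample space is possible only if Fubini's conclusion fails as badly as it
can for some other function of the same two variables.

Third, the compactness hypothesis cannot be removed in ZFC. It is
superfluous under the continuum hypothesis, but there is a model of set
theory in which the characterization fails without it (theorem
\ref{thm:indep}). It also turns out to be undecidable whether Judd's
result can be obtained by modifying Kolmogorov's process instead of
extending Kolmogorov's measure.

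The constructions splice two functions along a Sierpi\'nski decomposition.
One function supplies the random vectors and the other supplies the sample
functions. This device is essentially Podczeck's. What is added on that
side is its application to an arbitrary given process, and a population
that serves every sample space. The principal new argument is the converse
in section \ref{sec:nec}, which recovers a decomposition from the process.

Two limits of the converse should be stated. It uses the independence of
the whole family, as Green's definition does, and it is not proved for
independence of almost all pairs. It also requires a distribution that is
not concentrated on a finite set. Whether the existence of a homogeneous
Bernoulli process alone forces a decomposition is left open. The existence
results are subject to neither limitation.

\section{Sample-distribution limits and Fubini processes}

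Throughout, $\bO=(\Omega,\cB,\pi)$ and $\bT=(\Theta,\cF,\nu)$ are complete,
nonatomic probability spaces,\footnote{Nonatomicity is harmless. If $\mu$
takes a value strictly between 0 and 1, then homogeneity forces $\nu$ to
be nonatomic (Green (2019), Lemma 10), and an infinite i.i.d.~family
forces $\pi$ to be so.} and $\bR=(R,\cR,\mu)$ is a probability space. Each
of $\bO$ and $\bT$ carries a uniformly distributed random variable. The
level sets of that variable are null, so countable sets are null. The
cardinal of the continuum is $\cont$, and $\omega_1$ and $\omega_2$ are the
first two uncountable cardinals.

A \emph{process} is a function $\phi\colon\Omega\times\Theta\to R$ such
that every section $\phi_\theta=\phi(\cdot,\theta)$ is measurable. Its
\emph{sample functions} are the sections $\phi_\omega=\phi(\omega,\cdot)$.
Following Green, $\phi$ is a \emph{sample-distribution limit} for $\bR$ if
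\begin{gather}
\{\phi_\theta\}_{\theta\in\Theta}\text{ are independent, each with
distribution }\mu,\text{ and}\label{eq:iid}\\
\phi_\omega\text{ is measurable and has distribution }\mu\text{ a.s.}
\label{eq:lln}
\end{gather}
It is \emph{homogeneous} if, in addition,
\begin{equation}\label{eq:hom}
\forall A\in\cF\;\;\forall B\in\cR\quad
[\nu(A\cap\phi_\omega^{-1}(B))=\nu(A)\mu(B)\text{ a.s.}].
\end{equation}
A process $\phi'$ is a \emph{modification} of $\phi$ if, for every
$\theta$, $\phi'_\theta=\phi_\theta$ a.s. Modification preserves all joint
distributions, and hence preserves \eqref{eq:iid}.

For $G\subseteq\Omega\times\Theta$, write $G_\omega\subseteq\Theta$ and
$G^\theta\subseteq\Omega$ for the sections. A \emph{Fubini extension}
(Sun (2006)) is a probability measure $Q$, on a $\sigma$-algebra that
includes $\cB\otimes\cF$, such that every $G$ in its domain satisfies
\begin{equation}\label{eq:fub}
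Q(G)=\int\nu(G_\omega)\,d\pi=\int\pi(G^\theta)\,d\nu.
\end{equation}
It is part of the requirement that the integrands are defined almost
everywhere and are measurable. Fubini's theorem for $Q$-integrable
functions follows in the usual way. Call $\phi$ a \emph{Fubini process} if
it is measurable for some Fubini extension. Call $\phi$ \emph{weakly
measurable} if
\begin{equation}\label{eq:weak}
\forall E\in\cB\;\;\forall B\in\cR\quad
[\theta\mapsto\pi(E\cap\phi_\theta^{-1}(B))\text{ is $\cF$-measurable}].
\end{equation}
Every Fubini process satisfies \eqref{eq:weak}, and modification does not
affect \eqref{eq:weak}. So weak measurability is necessary for the
existence of a Fubini modification.

The first two lemmas are standard. The first is the mechanism behind
Green's proof of homogeneity.

\begin{lemma}\label{lem:count}
Let $\{e_i\}_{i\in I}$ be independent random vectors on a probability
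space, and let $\cG$ be a countably generated $\sigma$-algebra of events.
There is a countable $C\subseteq I$ such that the family
$\{e_i\}_{i\notin C}$ is independent of $\cG$.
\end{lemma}

\begin{proof}
Fix a countable algebra that generates $\cG$. For each $G$ in this algebra,
the conditional probability of $G$ given all the $e_i$ has a version that
depends on countably many of them. Let $C$ collect the indices used. An
event determined by $\{e_i\}_{i\notin C}$ is independent of each of these
versions, hence of each $G$, hence of $\cG$.
\end{proof}

In particular, an independent family is weakly measurable whenever the
distribution of $\phi_\theta$ depends measurably on $\theta$.

\begin{lemma}\label{lem:fub}
Suppose that all sample functions of a process $\phi$ are measurable and
that, for all $E\in\cB$, $A\in\cF$ and $B\in\cR$, the integrals
\begin{equation}\label{eq:test}
\int_E\nu(A\cap\phi_\omega^{-1}(B))\,d\pi\quad\text{and}\quad
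\int_A\pi(E\cap\phi_\theta^{-1}(B))\,d\nu
\end{equation}
exist and are equal. Then $\phi$ is a Fubini process.
\end{lemma}

\begin{proof}
Consider the sets $G$ whose sections are all measurable and for which the
two integrals in \eqref{eq:fub} exist and agree. They form a Dynkin system.
By hypothesis it contains the sets $(E\times A)\cap\phi^{-1}(B)$, which are
closed under finite intersection. So it contains the $\sigma$-algebra that
they generate. Define $Q$ there by \eqref{eq:fub}. It is countably additive
by monotone convergence.
\end{proof}

Two cardinal invariants of a nonatomic probability space $\bX$ will be
needed. Let $\cov(\bX)$ be the least number of null sets that cover it, so
that $\omega_1\le\cov(\bX)\le\cont$. For a set $A$ of positive measure,
consider the least size of a family that is dense among the measurable
subsets of $A$, distance being the measure of the symmetric difference.
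Let $\tau(\bX)$ be the minimum of this cardinal over all such $A$. It is
the least Maharam type of a nonnull part of $\bX$. The space is
\emph{saturated} if $\tau(\bX)$ is uncountable.

\begin{lemma}\label{lem:mah}
Let $\kappa$ be an infinite cardinal. Then $\kappa\le\tau(\bX)$ iff $\bX$
carries $\kappa$ independent uniform random variables. This is so whenever
$\bX$ carries $\kappa$ independent events with a common probability in
$(0,1)$.
\end{lemma}

\begin{proof}
By Maharam's theorem (Fremlin (2002), \S 332), $\bX$ splits into countably
many pieces, each having, after normalization, the measure algebra of a
power $[0,1]^\lambda$ with $\lambda\ge\tau(\bX)$. If $\kappa\le\tau(\bX)$,
choose $\kappa$ independent uniform variables on each piece and combine
them. Conversely, let $\{e_i\}_{i<\kappa}$ be independent and uniform, with
$\kappa$ uncountable (the countable case being trivial), and let $A$ have
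measure $a>0$. By lemma \ref{lem:count}, $\kappa$ of the sets
$A\cap\{e_i<1/2\}$ are at mutual distance $a/2$. Thus $\kappa\le\tau(\bX)$.

For the last assertion, divide the events into $\kappa$ countably infinite
blocks. The indicators in a block have a nonatomic joint distribution, so
some Borel function of them is uniform.
\end{proof}

\begin{lemma}\label{lem:card}
Suppose that $0<\mu(B)<1$ for some $B\in\cR$. If $\phi$ is a
sample-distribution limit for $\bR$, then $|\Theta|\le\tau(\bO)$. If $\phi$
is also homogeneous, then $\cov(\bO)\le\tau(\bT)$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:iid} and lemma \ref{lem:mah}.
For the second, choose $A$ with $\nu(A)>0$ and a family of $\tau(\bT)$ sets
that is dense among the measurable subsets of $A$. For each $A'$ in the
family, the equation
$\nu(A'\cap\phi_\omega^{-1}(B))=\nu(A')\mu(B)$ holds, with $\phi_\omega$
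measurable, outside a null set. If some $\omega$ escaped all these null
sets, the equation would hold at $\omega$ for every measurable
$A'\subseteq A$. Taking $A'=A$ shows that $A\cap\phi_\omega^{-1}(B)$ has
positive measure. Taking $A'=A\cap\phi_\omega^{-1}(B)$ then gives
$\mu(B)=1$, a contradiction. So the null sets cover $\Omega$.
\end{proof}

\section{Construction of modifications from a Sierpi\'nski decomposition}

Define a \emph{Sierpi\'nski decomposition} of $\bO\times\bT$ to be a set
$S\subseteq\Omega\times\Theta$ such that
\begin{equation}\label{eq:sier}
\forall\theta\;[\pi(S^\theta)=0]\quad\text{and}\quad
\forall\omega\;[\nu(S_\omega)=1].
\end{equation}
Given $S$, a process $\phi$, and a function
$\psi\colon\Omega\times\Theta\to R$ with all $\psi_\omega$ measurable,
define their \emph{splice} by
\begin{equation}\label{eq:splice}
\phi'=\psi\text{ on }S,\qquad \phi'=\phi\text{ off }S.
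\end{equation}
By \eqref{eq:sier} and completeness, $\phi'$ is a modification of $\phi$,
and every $\phi'_\omega$ is measurable and equal to $\psi_\omega$ almost
everywhere. It remains to choose $\psi$ so that the two integrals in
\eqref{eq:test} agree.

For this purpose let $\kappa=\cov(\bO)$, and fix a function
\begin{equation}\label{eq:xi}
\xi\colon\Omega\to\kappa\text{ such that }\xi^{-1}(i)\text{ is null for
every }i<\kappa.
\end{equation}

\begin{lemma}\label{lem:iid}
Suppose that $\bO\times\bT$ has a Sierpi\'nski decomposition, and that
$\bT$ carries independent random vectors $\{e_i\}_{i<\kappa}$ with
distribution $\mu$. Then every process satisfying \eqref{eq:iid} has a
Fubini modification that is a homogeneous sample-distribution limit for
$\bR$.
\end{lemma}

\begin{proof}
Splice the given process with
$\psi(\omega,\theta)=e_{\xi(\omega)}(\theta)$. Every $\phi'_\omega$ has
distribution $\mu$. For $A\in\cF$, lemma \ref{lem:count} shows that all but
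countably many $e_i$ are independent of $A$. By \eqref{eq:xi},
$\phi'_\omega$ is a.s.~independent of $A$, which gives \eqref{eq:hom}.
Likewise, for $E\in\cB$, all but countably many $\phi'_\theta$ are
independent of $E$. Both integrals in \eqref{eq:test} therefore equal
$\pi(E)\nu(A)\mu(B)$, and lemma \ref{lem:fub} applies.
\end{proof}

For a dependent family, the sample functions must reproduce the aggregate
randomness in $\phi$ as well. That part is extracted by disintegrating an
iterated integral of the one-way kind studied by Hammond and Sun (2006).

\begin{lemma}\label{lem:weak}
Suppose that $\bO\times\bT$ has a Sierpi\'nski decomposition, that
$\kappa\le\tau(\bT)$, and that $(R,\cR)$ is a standard Borel space. Then
every weakly measurable process $\phi$ has a Fubini modification.
\end{lemma}

\begin{proof}
For $H\in\cB\otimes\cF\otimes\cR$, define
\[
M(H)=\int\pi\{\omega\mid(\omega,\theta,\phi(\omega,\theta))\in H\}\,d\nu.
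\]
The integrand is measurable by \eqref{eq:weak} when $H$ is a product of
three sets, and hence for all $H$ by Dynkin's theorem. So $M$ is a
probability measure, and its marginal on $\Omega\times\Theta$ is
$\pi\times\nu$. Since $R$ is standard Borel, the third coordinate has a
regular conditional distribution given the first two, and this is the image
of Lebesgue measure under $q(\omega,\theta,\cdot)$ for some jointly
measurable $q\colon\Omega\times\Theta\times[0,1]\to R$. (Kallenberg (2002),
Theorem 6.3 and Lemma 3.22.) Thus
\begin{equation}\label{eq:dis}
\int_A\pi(E\cap\phi_\theta^{-1}(B))\,d\nu
=\int_E\int_A\int_0^1 1_B(q(\omega,\theta,u))\,du\,d\nu\,d\pi.
\end{equation}
Because $\cR$ is countably generated, $q$ remains jointly measurable when
$\cF$ is replaced by a suitable countably generated $\cG_0\subseteq\cF$.

By lemma \ref{lem:mah}, $\bT$ carries independent uniform variables
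$\{e_i\}_{i<\kappa}$. Splice $\phi$ with
\[
\psi(\omega,\theta)=q(\omega,\theta,e_{\xi(\omega)}(\theta)).
\]
Fix $A\in\cF$, and let $\cG$ be generated by $\cG_0$ and $A$. By lemma
\ref{lem:count} and \eqref{eq:xi}, $e_{\xi(\omega)}$ is independent of $\cG$
for almost every $\omega$. For such an $\omega$ and every $B\in\cR$,
\begin{equation}\label{eq:cond}
\nu(A\cap(\phi'_\omega)^{-1}(B))
=\int_A\int_0^1 1_B(q(\omega,\theta,u))\,du\,d\nu.
\end{equation}
The right side is measurable in $\omega$. Integrating over $E$ and comparing
with \eqref{eq:dis} verifies the hypothesis of lemma \ref{lem:fub} for
$\phi'$.
\end{proof}

Equation \eqref{eq:cond} is the form that the exact law of large numbers
takes for a general process.

Say that $(\bO,\bT)$ has the \emph{modification property} if the following
two statements hold for every standard Borel $\bR$.
\begin{enumerate}
\item[(i)] A process has a Fubini modification iff it is weakly measurable.
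\item[(ii)] Every process satisfying \eqref{eq:iid} has a Fubini
modification that is a homogeneous sample-distribution limit.
\end{enumerate}

\begin{theorem}\label{thm:suff}
If $\bO\times\bT$ has a Sierpi\'nski decomposition and
$\cov(\bO)\le\tau(\bT)$, then $(\bO,\bT)$ has the modification property.
\end{theorem}

\begin{proof}
Statement (i) follows from lemma \ref{lem:weak} and the remark after
\eqref{eq:weak}. A standard Borel distribution is the image of the uniform
distribution under a Borel map, so (ii) follows from lemmas \ref{lem:mah}
and \ref{lem:iid}.
\end{proof}

\section{Existence of a Sierpi\'nski decomposition}

A population is now constructed that satisfies the hypotheses of theorem
\ref{thm:suff} with every sample space. Each individual will be assigned a
countable set of real numbers, in such a way that each number is assigned
to almost everyone. The method of extending Lebesgue measure goes back to
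Kakutani and Oxtoby (1950).

\begin{lemma}\label{lem:ext}
There are a complete extension $\bT^*=([0,1],\cF^*,\nu^*)$ of the Lebesgue
interval, and countable sets $C(\theta)\subseteq[0,1]$ for
$\theta\in[0,1]$, such that $\tau(\bT^*)\ge\cont$ and
\begin{equation}\label{eq:cone}
\forall t\in[0,1]\quad\nu^*\{\theta\mid t\in C(\theta)\}=1.
\end{equation}
\end{lemma}

\begin{proof}
Give $K=[0,1]\times[0,1]^{\cont}$ the product $\sigma$-algebra, which has
$\cont$ members, and the product measure $m$. List as
$\{(H_\gamma,D_\gamma)\}_{\gamma<\cont}$ all pairs consisting of a measurable
$H\subseteq K$ with $m(H)>0$ and a countable $D\subseteq[0,1]$. The projection
of $H_\gamma$ on the first factor includes a Borel set of positive measure,
so it has $\cont$ points. Points $(\theta_\gamma,x_\gamma)\in H_\gamma$ can
therefore be chosen recursively with the $\theta_\gamma$ distinct. Put
$j(\theta_\gamma)=(\theta_\gamma,x_\gamma)$ and $C(\theta_\gamma)=D_\gamma$.
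For any other $\theta$, put $j(\theta)=(\theta,0)$ and $C(\theta)=\emptyset$.

For countable $D$, let $\Theta_D=\{\theta\mid D\subseteq C(\theta)\}$. By
construction,
\begin{equation}\label{eq:thick}
j(\Theta_D)\text{ meets every measurable set of positive measure in }K.
\end{equation}
Also $\bigcap_n\Theta_{D_n}=\Theta_{\bigcup_nD_n}$. Consequently the sets
$A\subseteq[0,1]$ that satisfy
\[
A\cap\Theta_D=j^{-1}(H)\cap\Theta_D
\]
for some countable $D$ and some measurable $H$ form a $\sigma$-algebra.
Define $\nu^*(A)=m(H)$. Any countably many such representations can be given
a common $D$. By \eqref{eq:thick}, two representatives of the same set then
differ by a null set, and representatives of disjoint sets have a null
intersection. So $\nu^*$ is well defined and countably additive. Take its
completion.

Each $\Theta_D$ has measure 1, which gives \eqref{eq:cone}. The map $j$
preserves measure. Its first coordinate is the identity, so $\nu^*$ extends
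Lebesgue measure. Its other coordinates are $\cont$ independent uniform
variables, so $\tau(\bT^*)\ge\cont$.
\end{proof}

\begin{theorem}\label{thm:universal}
For every $\bO$, the pair $(\bO,\bT^*)$ has the modification property.

If $\bR$ is any probability space and the population is the completed
product $\bT^*\times\bR^{\cont}$, then every process satisfying
\eqref{eq:iid}, on every $\bO$, has a Fubini modification that is a
homogeneous sample-distribution limit for $\bR$.
\end{theorem}

\begin{proof}
Let $u\colon\Omega\to[0,1]$ be uniform, and define
$S=\{(\omega,\theta)\mid u(\omega)\in C(\theta)\}$. Each $S^\theta$ is null
because $C(\theta)$ is countable, and each $S_\omega$ has measure 1 by
\eqref{eq:cone}. Since $\cov(\bO)\le\cont\le\tau(\bT^*)$, theorem
\ref{thm:suff} applies. For the second assertion, $S\times R^{\cont}$ is a
Sierpi\'nski decomposition, and the coordinates of $R^{\cont}$ supply the
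random vectors required by lemma \ref{lem:iid}.
\end{proof}

Green's theorem is obtained by applying the second assertion to the
coordinate process on the completed product $\bR^\Theta$. (If $\mu$ takes
only the values 0 and 1, adjoin a factor $[0,1]$ to make that space
nonatomic.)

If instead the population is prescribed, then it is enough to add null sets
to the sample space. The next theorem extends Podczeck's existence theorem
from independence of almost all pairs to arbitrary prescribed joint
distributions. Its second assertion corresponds to his necessity theorem.

\begin{theorem}\label{thm:sat}
If $\bT$ is saturated, then for every $\bO$ there are a space $\bO'$ and a
measure-preserving map $\Omega'\to\Omega$, inducing an isomorphism of measure
algebras, such that $(\bO',\bT)$ has the modification property. If $\bT$ is
not saturated, and $\mu$ takes a value strictly between 0 and 1, then no
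sample space carries a homogeneous sample-distribution limit for $\bR$.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the set of countable subsets of $\Theta$. Call a subset of
$\Lambda$ large if, for some countable $D$, it contains every $C\in\Lambda$
with $C\supseteq D$. Large sets are nonempty and closed under countable
intersection. Giving them measure 1, and their complements measure 0, makes
$\Lambda$ a probability space. Let $\bO'$ be the completed product of $\bO$
with it. Every event in $\bO'$ differs by a null set from some
$E\times\Lambda$, so the projection induces an isomorphism.

The set $S=\{((\omega,C),\theta)\mid\theta\notin C\}$ satisfies
\eqref{eq:sier}. Any $\omega_1$ of the null sets $S^\theta$ cover $\Omega'$, so
$\cov(\bO')=\omega_1\le\tau(\bT)$. Now apply theorem \ref{thm:suff}. The second
assertion follows from lemma \ref{lem:card}.
\end{proof}

\section{Necessity of a decomposition for a compact sample
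space}\label{sec:nec}

The space $\bO$ is \emph{compact} if $\pi$ is inner regular with respect to a
class of sets in which every subfamily with the finite intersection property
has a common point. Radon probability spaces are compact, and so are completed
products of Borel probability measures on Polish spaces. (Fremlin (2002),
\S 342.) For lemmas \ref{lem:pull}--\ref{lem:join}, assume that
\begin{equation}\label{eq:stand}
\begin{gathered}
\bO\text{ is compact, }\phi\text{ is a sample-distribution limit for }\bR,
\text{ and}\\
\cR\text{ contains sets of arbitrarily small positive measure.}
\end{gathered}
\end{equation}
Homogeneity is not assumed.

The argument has three stages. Compactness allows $\phi$ to be moved to a
product space, where each individual's exceptional event depends on countably
many coordinates. The population is then divided into $\omega_1$ classes, on
each of which the draws can be rigged without disturbing those events. This
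yields a decomposition for each class. Finally, the measurability of sample
functions is used to show that only countably many classes matter at any one
sample point.

By \eqref{eq:stand}, $R$ has a measurable partition $\{B_n\}_{n\in\Nat}$ with
every $p_n=\mu(B_n)$ positive. Let $\T=[0,1)$, with addition modulo 1. Divide
$\T$ into consecutive half-open intervals $J_n$ of length $p_n$, and define
$g\colon\T\to\Nat$ by $g=n$ on $J_n$. A power $\T^I$ is given the product of
Lebesgue measures. A \emph{Baire null set} is a member of the product
$\sigma$-algebra that has measure zero. Each such set is determined by
countably many coordinates, and each null set of the completed measure lies
in one.

\begin{lemma}\label{lem:pull}
There are a set $I\supseteq\Theta$, a function
$f\colon\T^I\times\Theta\to\Nat$, and Baire null sets
$N_\theta\subseteq\T^I$ for $\theta\in\Theta$, such that $w\notin N_\theta$
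implies
\begin{gather}
f(w,\theta)=g(w(\theta)),\text{ and}\label{eq:coord}\\
f(w,\cdot)\text{ is measurable, with }
\nu\{\eta\mid f(w,\eta)=n\}=p_n\text{ for all }n.\label{eq:path}
\end{gather}
\end{lemma}

\begin{proof}
Two results from Fremlin (2002) are used. First, if $\mathfrak{C}$ is a closed
subalgebra of a probability algebra $\mathfrak{A}$, and $\lambda$ is infinite
and at least the Maharam type of $\mathfrak{A}$, then the canonical embedding
of $\mathfrak{C}$ into its completed free product with the measure algebra of
$\T^\lambda$ extends to a measure-preserving embedding of $\mathfrak{A}$
(333C, 333F). Second, a measure-preserving homomorphism from the measure
algebra of a compact probability space $X$ to that of a complete probability
space $Y$ is induced by a measure-preserving map from $Y$ to $X$ (343B).

Let $\mathfrak{A}$ be the measure algebra of $\bO$, and let $\mathfrak{C}$ be
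generated by the events $\phi_\theta^{-1}(B_n)$. By \eqref{eq:iid}, sending
$\phi_\theta^{-1}(B_n)$ to $\{w\mid w(\theta)\in J_n\}$ embeds $\mathfrak{C}$ in
the measure algebra of $\T^\Theta$. By the first result, this extends to an
embedding of $\mathfrak{A}$ in the measure algebra of $\T^I$, for some
$I\supseteq\Theta$. By the second, the embedding is induced by a map
$U\colon\T^I\to\Omega$ that preserves the completed measures.

Define $f(w,\theta)=n$ iff $\phi(U(w),\theta)\in B_n$. For each $\theta$,
\eqref{eq:coord} holds for almost every $w$. By \eqref{eq:lln}, so does
\eqref{eq:path}. Let $N_\theta$ be a Baire null set that includes both
exceptional sets.
\end{proof}

Fix a countable set $c(\theta)\subseteq I$ that contains $\theta$ and
determines $N_\theta$. The next lemma is a case of a theorem of Fodor (1952).

\begin{lemma}\label{lem:color}
There is a function $\chi\colon\Theta\to\omega_1$ whose level sets
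$F_\alpha=\chi^{-1}(\alpha)$ satisfy
\begin{equation}\label{eq:free}
\theta\in F_\alpha\implies c(\theta)\cap F_\alpha=\{\theta\}.
\end{equation}
\end{lemma}

\begin{proof}
Call $X\subseteq\Theta$ closed if $c(\theta)\cap\Theta\subseteq X$ for all
$\theta\in X$. Unions of closed sets are closed, and each point lies in a
countable closed set. Suppose that $\chi$ has been defined on a closed
$X\ne\Theta$ and satisfies \eqref{eq:free} there. Choose a countable closed
$Y\not\subseteq X$. Give the points of $Y\setminus X$ distinct values that are
not taken on $Y\cap X$. Since $X$ and $Y$ are closed, \eqref{eq:free} holds on
$X\cup Y$. Continue by transfinite recursion, taking unions at limit stages.
\end{proof}

\begin{lemma}\label{lem:rig}
There are Baire null sets $N^1_\theta$, determined by $c(\theta)$, such that
$\{\theta\in F_\alpha\mid w\notin N^1_\theta\}$ is $\nu$-null for every
$w\in\T^I$ and every $\alpha<\omega_1$.
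\end{lemma}

\begin{proof}
Let $T_{\alpha,n}\colon\T^I\to\T^I$ apply the increasing affine bijection
$\T\to J_n$ to each coordinate in $F_\alpha$, leaving the other coordinates
alone. If $\theta\in F_\alpha$, then by \eqref{eq:free} this map changes just
one of the coordinates in $c(\theta)$. The image of the product measure,
restricted to those coordinates, therefore has density at most $1/p_n$. So
$T_{\alpha,n}^{-1}(N_\theta)$ is a Baire null set determined by $c(\theta)$.
Define
\[
N^1_\theta=\bigcup_{n\in\Nat}T_{\chi(\theta),n}^{-1}(N_\theta).
\]

Fix $w$ and $\alpha$, and suppose that
$X=\{\theta\in F_\alpha\mid w\notin N^1_\theta\}$ is nonempty. Put
$w_n=T_{\alpha,n}(w)$. Then $w_n\notin N_\theta$ for every $\theta\in X$. By
\eqref{eq:coord}, $f(w_n,\theta)=n$ for every $\theta\in X$. By
\eqref{eq:path}, $X$ thus lies in a set of measure $p_n$. Since $p_n\to0$, $X$
is null.
\end{proof}

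A union of $\omega_1$ null sets need not be null, so lemma \ref{lem:rig} does
not yet give a decomposition. To combine the classes, recall that there is a
set $Z\subseteq\T$ of cardinality $\omega_1$ that has outer measure zero for
every finite nonatomic Borel measure. (Sierpi\'nski and Szpilrajn (1936). No
special axiom is needed.) Fix a bijection $z\colon\omega_1\to Z$.

\begin{lemma}\label{lem:join}
There are Baire null sets $M_\theta$, determined by $c(\theta)$, such that
\begin{equation}\label{eq:cover}
\forall w\in\T^I\quad\nu\{\theta\mid w\in M_\theta\}=1.
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be the set of rationals in $\T$. The Borel map
$t\mapsto(g(t+q))_{q\in P}$ is 1--1. Indeed, if $s\ne0$, then
$J_0\setminus(J_0-s)$ includes an interval, so some $q\in P$ has
$t+q\in J_0$ and $t+s+q\notin J_0$. By the Lusin--Souslin theorem, the map has
a Borel left inverse $\rho\colon\Nat^P\to\T$. Writing $w+q$ for the result of
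adding $q$ to every coordinate of $w$, define
\[
h(w,\theta)=\rho\bigl((f(w+q,\theta))_{q\in P}\bigr),\qquad
L_\theta=\bigcup_{q\in P}(N_\theta-q).
\]
By lemma \ref{lem:pull},
\begin{equation}\label{eq:h}
w\notin L_\theta\implies
[h(w,\theta)=w(\theta)\text{ and }h(w,\cdot)\text{ is measurable}].
\end{equation}
Define $v\in\T^I$ by $v(\theta)=z(\chi(\theta))$ for $\theta\in\Theta$, and
$v(i)=0$ for $i\notin\Theta$. Put
\[
M_\theta=N^1_\theta\cup L_\theta\cup(L_\theta-v).
\]
Translations preserve the product measure, so $M_\theta$ is a Baire null set
determined by $c(\theta)$.

Fix $w$, and suppose that $Y=\{\theta\mid w\notin M_\theta\}$ is nonempty. By
\eqref{eq:h}, the function $d=h(w+v,\cdot)-h(w,\cdot)$ is measurable on
$\Theta$, and
\[
\forall\theta\in Y\quad d(\theta)=z(\chi(\theta)).
\]
Let $D\subseteq\T$ be the countable set of atoms of the distribution of $d$.
Off $D$ that distribution is nonatomic, so $d^{-1}(Z\setminus D)$ is null.
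Now
\[
Y\subseteq d^{-1}(Z\setminus D)\;\cup
\bigcup_{\alpha\,:\,z(\alpha)\in D}(Y\cap F_\alpha).
\]
The union on the right has countably many terms, and each is null by lemma
\ref{lem:rig}. Hence $Y$ is null.
\end{proof}

\begin{theorem}\label{thm:char}
Let $\bO$ be compact, let $\bR$ be standard Borel, and suppose that $\mu$ is
not concentrated on a finite set.
\begin{enumerate}
\item[(a)] A sample-distribution limit for $\bR$ exists on $\bO\times\bT$ iff
$|\Theta|\le\tau(\bO)$ and $\bO\times\bT$ has a Sierpi\'nski decomposition.
\item[(b)] A homogeneous one exists iff these two conditions hold and
$\cov(\bO)\le\tau(\bT)$. In that case one exists for every standard Borel
distribution, and $(\bO,\bT)$ has the modification property.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that a sample-distribution limit exists. Then \eqref{eq:stand} holds,
and $|\Theta|\le\tau(\bO)$ by lemma \ref{lem:card}. The sets $M_\theta$ of lemma
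\ref{lem:join} are all determined by the coordinates in
$I_0=\bigcup_\theta c(\theta)$, so they can be regarded as subsets of
$\T^{I_0}$. Since $|I_0|=|\Theta|$, lemma \ref{lem:mah} provides a map
$u\colon\Omega\to\T^{I_0}$ that preserves measure on the product
$\sigma$-algebra. Define
\[
S=\{(\omega,\theta)\mid u(\omega)\in M_\theta\}.
\]
Each $S^\theta$ is null, and each $S_\omega$ has measure 1 by \eqref{eq:cover}.
If the limit is homogeneous, then $\cov(\bO)\le\tau(\bT)$ by lemma
\ref{lem:card}. This proves necessity in both parts.

Conversely, let $\mu$ be any standard Borel distribution. If
$|\Theta|\le\tau(\bO)$, then lemma \ref{lem:mah} yields a process satisfying
\eqref{eq:iid}. For (a), splice it with $\psi(\omega,\theta)=e(\theta)$, where
$e$ is a random vector on $\bT$ with distribution $\mu$. For (b), apply theorem
\ref{thm:suff}.
\end{proof}

\section{Undecidability of the characterization without compactness}

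It is natural to ask whether theorem \ref{thm:char} holds for every sample
space. The answer depends on the model of set theory. The negative half uses
random reals, which are a familiar means of excluding Sierpi\'nski
decompositions. (Cf.~Friedman (1980) and, for Radon measures, Zakrzewski
(1992).)

\begin{theorem}\label{thm:indep}
\leavevmode
\begin{enumerate}
\item[(a)] Under the continuum hypothesis, theorem \ref{thm:char} holds for
every $\bO$ and every standard Borel distribution that is not a point mass. A
homogeneous sample-distribution limit then exists iff $|\Theta|\le\tau(\bO)$ and
$\bT$ is saturated.
\item[(b)] If ZFC is consistent, then it is consistent that some
$\bO\times\bT$ carries a homogeneous sample-distribution limit for the uniform
distribution, but has no Sierpi\'nski decomposition. In the same model, no
compact sample space carries a sample-distribution limit for the uniform
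distribution with this population, or with the Lebesgue interval as population.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Under the continuum hypothesis there are functions
$\xi\colon\Omega\to\omega_1$ and $\zeta\colon\Theta\to\omega_1$ with null level
sets. The set $\{(\omega,\theta)\mid\xi(\omega)\le\zeta(\theta)\}$ satisfies
\eqref{eq:sier}, and $\cov(\bO)=\omega_1$. The remaining necessary conditions
come from lemma \ref{lem:card}. The proof of sufficiency in theorem
\ref{thm:char} did not use compactness or the restriction on $\mu$.

(b) Force over a model $V$ with the measure algebra of
$\T^{\omega_2\times\omega_1}$, obtaining a generic function
$r\colon\omega_2\times\omega_1\to\T$. The following facts are standard (Kunen
(1984)). Cardinals are preserved. Every set in the product $\sigma$-algebra of
$\T^{\omega_1}$ or $\T^{\omega_2}$ has a code in $V[r|_C]$ for some countable
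$C\in V$. The restriction of $r$ to the complement of $C$ is random over
$V[r|_C]$.

Consider the rows $r(\alpha,\cdot)\in\T^{\omega_1}$ and the columns
$r(\cdot,\beta)\in\T^{\omega_2}$. A Baire null set coded in $V[r|_C]$ contains no
row or column whose domain misses $C$. By the Borel--Cantelli lemma, a set of
positive measure coded there contains a term of any sequence of distinct such
rows, or columns, that is indexed in $V$. Thus, in $V[r]$,
\begin{equation}\label{eq:generic}
\begin{gathered}
\text{each Baire null set contains only countably many rows or columns,}\\
\text{and each set of positive measure contains at least one.}
\end{gathered}
\end{equation}

Let $\Omega=\omega_2$ and $\Theta=\omega_1$. By the second half of
\eqref{eq:generic}, the product measures pull back along the maps
$\alpha\mapsto r(\alpha,\cdot)$ and $\beta\mapsto r(\cdot,\beta)$ to well-defined
probability measures on $\Omega$ and $\Theta$. Let $\pi$ and $\nu$ be their
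completions, and let $\phi=r$. The $\phi_\theta$ are independent and uniform on
$\bO$, and the $\phi_\omega$ are independent and uniform on $\bT$. Both spaces are
therefore nonatomic. By lemma \ref{lem:count}, $\phi$ is a homogeneous
sample-distribution limit.

By the first half of \eqref{eq:generic}, the null sets of $\bO$ are countable. If
$S$ satisfied \eqref{eq:sier}, then every $S_\omega$ would be nonempty, and
$\omega_2=\bigcup_{\theta<\omega_1}S^\theta$ would be a union of $\omega_1$
countable sets. So there is no decomposition.

Finally, the population just constructed has a nonnull subset $D$ of cardinality
$\omega_1$, namely itself. So does the Lebesgue interval, since
$D=\{r(0,\beta)\mid\beta<\omega_1\}$ is nonnull by \eqref{eq:generic}. If a compact
sample space carried a sample-distribution limit for the uniform distribution
with either population, then \eqref{eq:cover} would give
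$\T^I=\bigcup_{\theta\in D}M_\theta$. These sets depend on at most $\omega_1$
coordinates in all. Hence $\T^{\omega_1}$ would be covered by $\omega_1$ Baire null
sets. That contradicts \eqref{eq:generic}, because there are $\omega_2$ rows.
\end{proof}

To see what this means for the original construction, take Kolmogorov's family
of independent uniform coordinates on $[0,1]^{[0,1]}$, with Lebesgue measure on
the population. Under the continuum hypothesis, a splice turns it into a
sample-distribution limit. In the model of theorem \ref{thm:indep}(b), no
modification of it is one. With the population measure $\nu^*$ of lemma
\ref{lem:ext}, by contrast, it has a homogeneous Fubini modification in every
model of ZFC.

\bigskip
\parindent=0pt
\centerline{\bf References}
\medskip

\hangindent=36pt Feldman, M., and C.~Gilles, (1985), ``An Expository Note on
Individual Risk Without Aggregate Uncertainty,'' {\it J. Econ. Theory},
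{\bf 35}, 26--32.

\hangindent=36pt Fodor, G., (1952), ``Proof of a Conjecture of P.~Erd\H{o}s,''
{\it Acta Sci. Math. (Szeged)}, {\bf 14}, 219--227.

\hangindent=36pt Fremlin, D.~H., (2002), {\it Measure Theory}, Volume 3, Torres
Fremlin, Colchester.

\hangindent=36pt Friedman, H., (1980), ``A Consistent Fubini--Tonelli Theorem for
Nonmeasurable Functions,'' {\it Illinois J. Math.}, {\bf 24}, 390--395.

\hangindent=36pt Green, E.~J., (2019), ``Individual-Level Randomness in a
Nonatomic Population,'' arXiv:1904.00849.

\hangindent=36pt Hammond, P.~J., and Y.~Sun, (2006), ``Joint Measurability and
the One-Way Fubini Property for a Continuum of Independent Random Variables,''
{\it Proc. Am. Math. Soc.}, {\bf 134}, 737--747.

\hangindent=36pt Judd, K.~L., (1985), ``The Law of Large Numbers with a Continuum
of i.i.d.~Random Variables,'' {\it J. Econ. Theory}, {\bf 35}, 19--25.

\hangindent=36pt Kakutani, S., and J.~C.~Oxtoby, (1950), ``Construction of a
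Non-Separable Invariant Extension of the Lebesgue Measure Space,'' {\it Ann. of
Math.}, {\bf 52}, 580--590.

\hangindent=36pt Kallenberg, O., (2002), {\it Foundations of Modern Probability},
2nd ed., Springer, New York.

\hangindent=36pt Keisler, H.~J., (1977), ``Hyperfinite Model Theory,'' in {\it
Logic Colloquium 76}, North Holland, Amsterdam.

\hangindent=36pt Kunen, K., (1984), ``Random and Cohen Reals,'' in {\it Handbook
of Set-Theoretic Topology}, K.~Kunen and J.~E.~Vaughan, eds., North Holland,
Amsterdam.

\hangindent=36pt Podczeck, K., (2010), ``On Existence of Rich Fubini
Extensions,'' {\it Econ. Theory}, {\bf 45}, 1--22.

\hangindent=36pt Qiao, L., Y.~Sun, and Z.~Zhang, (2016), ``Conditional Exact Law
of Large Numbers and Asymmetric Information Economies with Aggregate
Uncertainty,'' {\it Econ. Theory}, {\bf 62}, 43--64.

\hangindent=36pt Sierpi\'nski, W., (1920), ``Sur les rapports entre l'existence
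des int\'egrales $\int_0^1f(x,y)dx$, $\int_0^1f(x,y)dy$ et
$\int_0^1dx\int_0^1f(x,y)dy$,'' {\it Fund. Math.}, {\bf 1}, 142--147.

\hangindent=36pt Sierpi\'nski, W., and E.~Szpilrajn, (1936), ``Remarque sur le
probl\`eme de la mesure,'' {\it Fund. Math.}, {\bf 26}, 256--261.

\hangindent=36pt Sun, Y., (2006), ``The Exact Law of Large Numbers via Fubini
Extension and Characterization of Insurable Risks,'' {\it J. Econ. Theory},
{\bf 126}, 31--69.

\hangindent=36pt Sun, Y., and Y.~Zhang, (2009), ``Individual Risk and Lebesgue
Extension Without Aggregate Uncertainty,'' {\it J. Econ. Theory}, {\bf 144},
432--443.

\hangindent=36pt Zakrzewski, P., (1992), ``Strong Fubini Axioms from Measure
Extension Axioms,'' {\it Comment. Math. Univ. Carolin.}, {\bf 33}, 291--297.

\end{document}
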